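\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Sampling and Regularization of the Sparse-Angle Tomography Problem Using Cartoon-Like Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of X-ray projections needed to reconstruct a piecewise smooth object is determined. The object is modeled as a cartoon-like function on $\R^d$, with pieces of class $C^r$, $r\ge2$, and a $C^2$ edge that does not come close to itself. For exact data, the smallest worst-case $L^2$-error achievable with $m$ directions is of order $m^{-(r+1)/2}$ in every dimension. Equiangular directions give the order $m^{-1}$, and no set of $m$ distinct directions is worse. For noise level $\eps$, explicit graded sets of directions attain the optimal order $m^{-(r+1)/2}+\eps^{1/2}$ up to logarithmic factors. For planar $C^2$ cartoons, about $\eps^{-1/3}$ directions are therefore necessary and sufficient to reach the noise limit. The classical Sobolev theory requires about $\eps^{-1}$ directions, and the known compressed sensing guarantee about $\eps^{-2}$.
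\end{abstract}

\noindent{\bf Keywords.} Cartoon-like functions, Optimal recovery, Regularization, Sample complexity, Sparse-angle tomography, X-ray transform.

\noindent{\bf AMS subject classification.} 44A12, 41A46, 65J20, 92C55, 94A20

\section{Introduction}

Computerized tomography seeks the density of an object from its integrals along families of parallel lines. Each direction costs radiation dose and acquisition time, so in medical imaging, electron microscopy, and materials testing one wants to use as few directions as possible. We refer to \cite{Nat} for the mathematical background and to \cite{Gar} for the geometric side of the subject.

Finitely many projections never determine a general density \cite{SSW}. Roughly speaking, $m$ of them fix the frequencies up to a multiple of $m$ \cite{Log}. Finer details have to come from prior knowledge, and the most common assumption is that the object is smooth apart from edges. This leads to a basic question. \emph{How accurately can such an object be recovered from $m$ projections, and how should the directions be chosen?} To our knowledge, the optimal rate was not known even for the standard planar model. In this paper we determine it.

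\subsection{Modeling of the Object}

We use \emph{cartoon-like functions}, introduced by Donoho \cite{Don}. These have the form $f_0+f_1\chi_D$, where $f_0,f_1$ are smooth and $D$ has a $C^2$ boundary. All three ingredients are unknown, and the jump may be arbitrarily small.

In using this model as a prior, we follow the work of Kutyniok, Mehrmann, and Petersen \cite{KMP} on inverse scattering. They model the unknown as a cartoon-like function and regularize by the directional sparsity of this model. They also argue that the edge survives a linear approximation of the problem, so that sparsity can still be exploited after the linear step. Our method for tomography has a similar structure. Our linear step is a classical Tikhonov reconstruction, and we identify the part of the edge information that survives it. In place of their penalty on shearlet coefficients we impose a more rigid form of directional sparsity: locally, a line transversal to the edge carries only one singular point. No theorem of \cite{KMP} is used.

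\subsection{Known Reconstruction Rates}

The following results concern the plane. If all directions are available, curvelets and shearlets recover cartoon-like functions from data with white noise at an essentially optimal rate \cite{CD,CEGL}. For $m$ equiangular directions, Natterer \cite{Nat80} obtained the optimal error $m^{-s}$ on balls of the Sobolev space $H^s$. A function with a jump lies in $H^s$ only for $s<\frac12$, so this theory stops at $m^{-1/2}$.

Alberti, Felisi, Santacesaria, and Trapasso \cite{AFST} developed a compressed sensing theory for uniformly random directions. For cartoon-like images and noise level $\eps$, their wavelet $\ell_1$-method has error $O(\eps^{1/2})$ with about $\eps^{-2}$ directions, see \cite[Thm.~4.6]{AFST}. Shearlet regularization with random directions is studied in \cite{BR}. Whether directional sparsity reduces the number of measurements is also the subject of \cite{KL,AFG}, for Fourier samples. A reduction proportional to the gain of shearlets over wavelets would turn the rate $m^{-1/2}$ into $m^{-1}$.

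More is known for convex bodies of known constant density. Four suitable directions determine such a body, whereas equiangular directions never determine all of them \cite{GM}. Two convex bodies with $m$ common projections differ by a set of area $O(m^{-2})$ \cite{Lon}. Related estimates for shapes observed through cell averages are given in \cite{CDMS}.

\subsection{Sparse-Angle Tomography Problems}

We treat exact and noisy data in every dimension $d\ge2$, for pieces of class $C^r$.

For \emph{exact data}, Theorem~\ref{thm:exact} shows that the worst-case error of every set of $m$ directions lies between constant multiples of $m^{-(r+1)/2}$ and $m^{-1}$. The first rate is attained by directions that cluster around a few axes, and the second by equiangular directions. The usual choice is thus the worst one up to a constant. For $r=2$ the optimal rate is $m^{-3/2}$. This does not conflict with the optimal $N$-term rate $N^{-1}$, because a projection is a whole function.

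For \emph{noisy data}, Theorem~\ref{thm:noisy} shows that the gain is stable if the angles to the axes are graded geometrically. The error is then $m^{-(r+1)/2}+\eps^{1/2}$ up to logarithms, and no directions and no method can do better. For the uniformly random directions of \cite{AFST}, we lower the sufficient number from about $\eps^{-2}$ to about $\eps^{-1/2}$. The method of \cite{AFST} is convex and applies to all wavelet-compressible images, while ours is specific to the cartoon model.

\subsection{Outline of the Paper}

Section~\ref{sec:cartoon} introduces the model and establishes its directional sparsity. In Section~\ref{sec:problem} we formulate the inverse problem, state the main results, and describe the reconstruction method. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds and a discussion of the hypotheses.

\section{Cartoon-Like Functions}\label{sec:cartoon}

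In this section we define the model class and show that it is locally determined, to high accuracy, by its Fourier transform on a few long slabs.

\subsection{The Model Class}

We write $B_R$ for the open ball of radius $R$ about $0$, $\chi_D$ for the characteristic function of $D$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. We fix integers $d,r\ge2$ and a number $\rho>0$. We take $\rho$ small enough, depending on $d$, for the domains in Section~\ref{sec:lower} to be admissible. Positive constants $c,C$ depend only on $d,r,\rho$.

\begin{definition}\label{def:cartoon}
The class $\cE^r$ consists of all functions $f=f_0+f_1\chi_D$ on $\R^d$ with the following properties. The functions $f_0,f_1$ are real, supported in $B_1$, and satisfy $\|f_0\|_{C^r},\|f_1\|_{C^r}\le1$. The set $D\subset B_1$ is open with $C^2$ boundary, and at every boundary point it has an interior and an exterior tangent ball of radius $\rho$.
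\end{definition}

The set $D$ need not be connected. Star-shaped domains whose radius function is bounded below and bounded in $C^2$ satisfy the ball condition for a suitable $\rho$. Remark~\ref{rem:thin} shows that a condition of this kind is needed.

\subsection{Directional Localization}

Let $K=2d-1$, and fix unit vectors $e_1,\dots,e_K$ of which any $d$ are linearly independent. We call them \emph{axes}. They play the role of the cones of a shearlet system. Given an axis $e_k$, we write $x=y+te_k$ and $\xi=\zeta+\tau e_k$ with $y,\zeta\in e_k^\perp$.

\begin{lemma}\label{lem:local}
There are $A\ge1$ and finitely many real $\phi_i\in C_c^\infty(B_2)$ with $\sum_i\phi_i=1$ on $B_1$ such that the following holds. For every $f\in\cE^r$ and every $i$, there are at least $d$ axes $e_k$ for which
\begin{equation}\label{eq:graph}
\phi_if=F_0+F_1\chi_{\{t>\gamma(y)\}}\quad\text{almost everywhere}.
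\end{equation}
Here $F_0,F_1$ are supported in $B_2$ with $C^r$-norms at most $A$, and $\gamma\in C^2(e_k^\perp)$ satisfies $|\nabla\gamma|,|\nabla^2\gamma|\le A$.
\end{lemma}

\begin{proof}
By compactness there is $\kappa>0$ such that every unit vector $\nu$ satisfies $|e_k\cdot\nu|<\kappa$ for at most $d-1$ axes. Let $\nu$ be the normal at $x_0\in\partial D$. By the ball condition, within distance $c$ of $x_0$ the set $D$ is the region on one side of a graph over the tangent plane, with second derivatives bounded by $C$. Suppose that $|e_k\cdot\nu|\ge\kappa$. The implicit function theorem gives such a description in the direction $e_k$, with uniform bounds, on a ball about $x_0$ of some radius $\rho_1=\rho_1(d,\rho)$. A cutoff extends the graph function to $e_k^\perp$.

Now choose the $\phi_i$ with supports in balls of diameter less than $\rho_1$. If such a ball misses $\partial D$, take $F_1=0$. Otherwise use the above graph, writing $\chi_D=1-\chi_{\{t>\gamma\}}$ when $D$ lies below it.
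\end{proof}

We call these axes \emph{transversal} for $\phi_if$. The next lemma is a form of the parabolic scaling law: a resolution $1/\Lambda$ along the edge fixes its position up to $\Lambda^{-2}$.

\begin{lemma}\label{lem:tail}
Let $u$ be of the form \eqref{eq:graph}, $L\ge1$, and $\Lambda\ge8AL$. Then
\[
\int_{|\tau|\le L,\ |\xi|>\Lambda}|\widehat u(\xi)|^2\,d\xi\le CL\Lambda^{-4}.
\]
\end{lemma}

\begin{proof}
Fix $|\tau|\le L$ and set $V(y)=\int u(y,t)e^{-i\tau t}\,dt$. For a coordinate derivative $\partial$ on $e_k^\perp$ we have $\partial V=V_1-U$, where
\[
V_1=\int\partial F_0\,e^{-i\tau t}\,dt+\int_{\gamma(y)}^\infty\partial F_1\,e^{-i\tau t}\,dt,
\qquad U=F_1(y,\gamma(y))\,\partial\gamma(y)\,e^{-i\tau\gamma(y)}.
\]
Both functions are supported in $|y|\le2$, and $U$, $\nabla V_1$, and $\nabla U+i\tau U\nabla\gamma$ are bounded by $C$.

Let $\Pi$ be the Fourier multiplier $1-\vartheta(\zeta/\Lambda)$. Here $0\le\vartheta\le1$ is smooth, equals $1$ for $|\zeta|\le\frac14$, and vanishes for $|\zeta|\ge\frac12$. Then $\Lambda\|\Pi W\|_2\le4\|\Pi\nabla W\|_2$ for $W\in H^1$. Since $\nabla\gamma$ is Lipschitz, Schur's test shows that its commutator with $\Pi$ has norm at most $C/\Lambda$ on $L^2$. Therefore
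\[
\tfrac14\Lambda\|\Pi U\|_2\le\|\Pi\nabla U\|_2\le L\bigl(A\|\Pi U\|_2+C\Lambda^{-1}\bigr)+C,
\]
which yields $\|\Pi U\|_2\le C/\Lambda$. We also have $\|\Pi V_1\|_2\le C/\Lambda$, and hence $\|\Pi V\|_2\le C\Lambda^{-2}$. On the domain of integration $|\zeta|\ge\Lambda/2$, so the multiplier equals $1$ there. Plancherel's identity and integration over $\tau$ finish the proof.
\end{proof}

\subsection{Sparse Recovery on a Line}

Let $\cS$ be the set of functions $h_0+h_1\chi_{(p,\infty)}$ on $\R$, where $p\in[-2,2]$ and $h_0,h_1$ are real, supported in $[-2,2]$, and bounded by $A$ in $W^{r,\infty}$. This set is compact in $L^2(\R)$. It contains the restrictions of \eqref{eq:graph} to the lines parallel to $e_k$. We denote by $P_L$ the orthogonal projection onto the frequencies $|\tau|\le L$.

Locating jumps from low frequencies goes back to Eckhoff \cite{Eck}, and Batenkov \cite{Bat} achieved the optimal order of accuracy. We need a stability estimate without a lower bound on the size of the jump. Its proof uses band-limited interpolants, as in the theory of super-resolution \cite{CF}.

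\begin{lemma}\label{lem:line}
Let $u$ be the difference of two elements of $\cS$, let $L\ge1$, and set $\eta=\|P_Lu\|_2$. Then
\[
\|u\|_2^2\le C\bigl(L^{-r-1}+L^{-1/2}\eta+\eta^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $p\le p'$ be the two breakpoints. In the sense of distributions,
\[
u^{(r)}=\nu+\sigma,\qquad\sigma=\sum_{l=0}^{r-1}\bigl(a_l\,\delta_p^{(r-1-l)}+a_l'\,\delta_{p'}^{(r-1-l)}\bigr).
\]
Here $a_l,a_l'$ are the jumps of the $l$-th derivative, with $a_l'=0$ if $p=p'$. The function $\nu$ is supported in $[-2,2]$, and $|\nu|,|a_l|,|a_l'|\le C$.

Fix a real Schwartz function $\omega$ that is positive on $[-1,1]$ and whose Fourier transform is supported in $[-1,1]$. Let $Q$ be a polynomial of degree less than $2r$ with coefficients bounded by $C$. Then $\psi(t)=(Q\omega)(L(t-p))$ has frequencies in $[-L,L]$, so that
\begin{equation}\label{eq:test}
|\langle\sigma,\psi\rangle|\le\|\nu\|_\infty\|\psi\|_1+\eta\|\psi^{(r)}\|_2\le C\bigl(L^{-1}+L^{r-1/2}\eta\bigr).
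\end{equation}
We set $w=L(p'-p)$ and distinguish two cases.

\emph{One breakpoint, or $w\ge1$}: If $p=p'$, we read $x/w$ as $0$ in what follows. Take $Q=(1-x/w)^rQ_1$, where $Q_1$ is the Taylor polynomial of degree $r-1$ at $0$ of
\[
x^{r-1-l}\,(1-x/w)^{-r}\,\omega(x)^{-1}.
\]
The coefficients are bounded uniformly in $w\ge1$. We have $\psi(t)=(L(t-p))^{r-1-l}+O(|t-p|^r)$, and $\psi$ vanishes to order $r$ at $p'$ if $p'\ne p$. Thus \eqref{eq:test} gives
\[
|a_l|\le CL^l\bigl(L^{-r}+L^{1/2}\eta\bigr),
\]
and by symmetry the same bound holds for $a_l'$. For $|\tau|>L$ we use
\[
|\widehat u(\tau)|\le|\tau|^{-r}|\widehat\nu(\tau)|+\sum_l(|a_l|+|a_l'|)\,|\tau|^{-l-1},
\]
and obtain
\begin{equation}\label{eq:sep}
\|u\|_2\le C\bigl(L^{-r}+\|P_Lu\|_2\bigr).
\end{equation}
Of the bounds on $u$, only those on $\nu$ entered this argument.

\emph{Two breakpoints with $0<w<1$}: Let $q$ be the polynomial of degree less than $r$ with $q^{(l)}(p')=-a_l'$ for $l<r$, and set $s=q\chi_{(p,p')}$. Then $u-s$ has the single breakpoint $p$ and the same function $\nu$.

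Let $G$ be the polynomial that vanishes to order $r$ at $0$ and satisfies $G^{(r)}(x)=q(p+x/L)$. Its coefficients are bounded by $C$. Let $Q$ be the Hermite interpolant of $G/\omega$ at the nodes $0$ and $w$, each of multiplicity $r$. Divided differences are bounded by derivatives of $G/\omega$ on $[0,1]$, so the coefficients of $Q$ are bounded uniformly in $w$.

The derivatives of order less than $r$ of $\psi$ and of $G(L(\cdot-p))$ agree at $p$ and $p'$, and they vanish at $p$. Since $\sigma-s^{(r)}$ is supported at $p$ and has order less than $r$,
\[
\langle\sigma,\psi\rangle=\bigl\langle s^{(r)},G(L(\cdot-p))\bigr\rangle=(-L)^r\int_p^{p'}q^2\,dt.
\]
Now \eqref{eq:test} shows that $\|s\|_2^2\le C(L^{-r-1}+L^{-1/2}\eta)$. Applying \eqref{eq:sep} to $u-s$ gives $\|u-s\|_2\le C(L^{-r}+\eta+\|s\|_2)$, and the claim follows.
\end{proof}

\section{The Sparse-Angle Tomography Problem}\label{sec:problem}

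We now describe the measurements and state the main results. We then introduce the reconstruction method that realizes all our upper bounds.

\subsection{The Direct Problem}

For a unit vector $v$, the \emph{X-ray projection} of $f\in L^2(B_1)$ is
\[
X_vf(y)=\int_\R f(y+tv)\,dt,\qquad y\in v^\perp.
\]
By Fubini's theorem, the Fourier transform of $X_vf$ is the restriction of $\widehat f$ to $v^\perp$. This is the projection slice theorem. We identify $v$ with $-v$. A \emph{design} is a set $\Theta$ of $m$ distinct directions, and we write
\[
X_\Theta f=(X_vf)_{v\in\Theta},\qquad\|z\|_\Theta^2=\frac1m\sum_{v\in\Theta}\|z_v\|_{L^2(v^\perp)}^2.
\]

Let $e,e'$ be orthonormal. The directions of $\Theta$ of the form $\cos\theta\,e+\sin\theta\,e'$ divide the circle of angles $\theta\in\R/\pi\mathbb Z$ into intervals, which we call the \emph{gaps} of $(e,e')$.

\begin{definition}\label{def:designs}
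A design with $m$ elements is called
\begin{itemize}
\item \emph{equiangular}, if it consists of the vectors $(\cos\frac{\pi j}m,\sin\frac{\pi j}m,0,\dots,0)$, $1\le j\le m$;
\item \emph{clustered}, if at least $\lfloor m/K\rfloor$ of its directions lie within the angle $m^{-(r-1)/2}$ of each axis;
\item \emph{$M$-dense}, if for some pair $(e,e')$ all gaps have length at most $1/M$;
\item \emph{$M$-graded}, if for each $k$ there is a unit vector $e_k'\perp e_k$ such that every gap $I$ of $(e_k,e_k')$ satisfies $|I|\le(|\sin\theta|+M^{-r})/M$ for all $\theta\in I$.
\end{itemize}
\end{definition}

An explicit $M$-graded design is obtained by using, for each $k$, the angle $\pi/2$ and those angles
\begin{equation}\label{eq:graded}
\pm\theta_j,\qquad\theta_j=M^{-r}\Bigl(\bigl(1+\tfrac1{2M}\bigr)^j-1\Bigr),\quad j=0,1,2,\dots,
\end{equation}
for which $\theta_j<\pi/2$. Indeed, $\theta_{j+1}-\theta_j=(\theta_j+M^{-r})/(2M)$, and $\theta\le2\sin\theta$ on $[0,\pi/2]$. For $M\ge2$ this design has at most $CM\log M$ elements.

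\subsection{The Inverse Problem}

We are given data $z$ with $\|z-X_\Theta f\|_\Theta\le\eps$ and wish to recover $f\in\cE^r$. The best possible worst-case error is
\[
E(\Theta,\eps)=\inf_{\mathcal A}\ \sup\bigl\{\|\mathcal A(z)-f\|_2:\ f\in\cE^r,\ \|z-X_\Theta f\|_\Theta\le\eps\bigr\},
\]
where $\mathcal A$ ranges over all maps from data to $L^2(\R^d)$. Our first result concerns exact data.

\begin{theorem}\label{thm:exact}
There is $m_0$ such that the following assertions hold for designs with $m\ge m_0$ elements.
\begin{enumerate}
\item[(i)] Every design satisfies $c\,m^{-(r+1)/2}\le E(\Theta,0)\le C\,m^{-1}$.
\item[(ii)] Every clustered design satisfies $E(\Theta,0)\le C\,m^{-(r+1)/2}$.
\item[(iii)] The equiangular design satisfies $E(\Theta,0)\ge c\,m^{-1}$.
\end{enumerate}
\end{theorem}

Our second result concerns noisy data.

\begin{theorem}\label{thm:noisy}
There is $M_0$ such that the following assertions hold for $M\ge M_0$, $0<\eps\le\frac12$, and designs with $m$ elements.
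\begin{enumerate}
\item[(i)] Every design satisfies $E(\Theta,\eps)\ge c\,\bigl(m^{-(r+1)/2}+\eps^{1/2}|\log\eps|^{-1/4}\bigr)$.
\item[(ii)] Every $M$-graded design satisfies $E(\Theta,\eps)\le C\bigl(M^{-(r+1)/2}+\eps^{1/2}(m/M)^{1/4}\bigr)$.
\item[(iii)] Every $M$-dense design satisfies $E(\Theta,\eps)\le C\bigl(M^{-1}+\eps^{1/2}(m/M)^{1/4}\bigr)$.
\end{enumerate}
\end{theorem}

The theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. They have the following consequence.

\begin{corollary}\label{cor:main}
For large $m$ and $0<\eps\le\frac12$,
\[
c\Bigl(m^{-\frac{r+1}2}+\frac{\eps^{1/2}}{|\log\eps|^{1/4}}\Bigr)\le\inf_{\#\Theta=m}E(\Theta,\eps)\le C\Bigl(\Bigl(\frac{\log m}m\Bigr)^{\frac{r+1}2}+\eps^{1/2}(\log m)^{1/4}\Bigr).
\]
If $d=2$ and the directions are independent and uniformly distributed, then with probability at least $1-1/m$,
\[
E(\Theta,\eps)\le C\bigl(m^{-1}\log m+\eps^{1/2}(\log m)^{1/4}\bigr).
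\]
\end{corollary}

\begin{proof}
For the first upper bound, use \eqref{eq:graded} with $M=cm/\log m$ and add arbitrary directions until there are $m$. For random directions, the probability that some gap exceeds $3\pi m^{-1}\log m$ is at most $m(1-3m^{-1}\log m)^{m-1}\le1/m$. Now apply Theorem~\ref{thm:noisy}.
\end{proof}

In particular, up to logarithmic factors, the error $\eps^{1/2}$ is reached with $\eps^{-1/(r+1)}$ directions and not with fewer. Equiangular directions need $\eps^{-1/2}$.

\subsection{Regularization by Directional Sparsity}\label{subsec:method}

The method has two parameters, $L\ge1$ and $\Lambda\ge8AL$. They define the slabs
\[
\Sigma_k(L,\Lambda)=\{\xi\in\R^d:\ |\xi\cdot e_k|\le L,\ |\xi|\le\Lambda\}.
\]

\emph{Linear step}: Let $\tilde f$ minimize the Tikhonov functional
\[
\|X_\Theta u-z\|_\Theta^2+\eps^2\|u\|_2^2,\qquad u\in L^2(B_1).
\]
For $\eps=0$, let $\tilde f$ be the solution of $X_\Theta u=z$ of least norm. Comparison with $u=f$ shows that $g=\tilde f-f$ satisfies
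\begin{equation}\label{eq:g}
g\in L^2(B_1),\qquad\|g\|_2\le C,\qquad\|X_\Theta g\|_\Theta\le C\eps.
\end{equation}

\emph{Sparse step}: For all $i$ and $k$, let $w_{ik}$ be the projection of $\phi_i\tilde f$ onto the frequencies in $\Sigma_k(L,\Lambda)$. For $y\in e_k^\perp$ with $|y|\le2$, let $u_{ik}(y,\cdot)$ be a minimizer of
\[
\|P_Lu-w_{ik}(y,\cdot)\|_{L^2(\R)},\qquad u\in\cS.
\]
Since $\cS$ is compact, the minimizers exist and can be chosen measurably in $y$. For $|y|>2$ set $u_{ik}(y,\cdot)=0$. Once the breakpoint is fixed, each of these one-dimensional problems is convex.

\emph{Combination}: We do not know which axes are transversal, but a majority of them is. We therefore take pointwise medians and set
\[
f^*=\sum_i\operatorname{median}(u_{i1},\dots,u_{iK}).
\]

The error of $f^*$ depends only on the accuracy of the linear step on the slabs.

\begin{proposition}\label{prop:method}
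Let $\eta=\max_k\|\widehat g\|_{L^2(\Sigma_k(2L,2\Lambda))}$. Then
\[
\|f^*-f\|_2^2\le C\bigl(L^{-r-1}+\Lambda^{-2}+L^{-1/2}\eta+\eta^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $e_k$ be transversal for $\phi_if$, and let $P_L$ act in the variable $t$. In the convolution $\widehat{\phi_i}*\widehat g$, we split $\widehat{\phi_i}$ at radius $L$. The inner part has $L^1$-norm at most $C$, and the outer part at most $CL^{-r-1}$. By Young's inequality and \eqref{eq:g},
\[
\|\widehat{\phi_ig}\|_{L^2(\Sigma_k(L,\Lambda))}\le C(\eta+L^{-r-1}).
\]
Together with Lemma~\ref{lem:tail}, this gives
\[
\eta_{ik}:=\|w_{ik}-P_L(\phi_if)\|_2\le C\bigl(\eta+L^{-r-1}+L^{1/2}\Lambda^{-2}\bigr).
\]
On each line, $\phi_if$ is a competitor in the sparse step. Hence
\[
\|P_L(u_{ik}-\phi_if)(y,\cdot)\|_2\le2\,\|(w_{ik}-P_L(\phi_if))(y,\cdot)\|_2.
\]
We apply Lemma~\ref{lem:line}, integrate over $|y|\le2$, and use the Cauchy--Schwarz inequality. The result is
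\[
\|u_{ik}-\phi_if\|_2^2\le C\bigl(L^{-r-1}+L^{-1/2}\eta_{ik}+\eta_{ik}^2\bigr)\le C\bigl(L^{-r-1}+\Lambda^{-2}+L^{-1/2}\eta+\eta^2\bigr).
\]
The median of $2d-1$ numbers lies between the smallest and the largest of any $d$ of them. Its distance from $\phi_if$ is therefore at most the sum of $|u_{ik}-\phi_if|$ over the transversal axes. Summation over $i$ completes the proof.
\end{proof}

\section{Upper Bounds for the Reconstruction Error}\label{sec:upper}

By Proposition~\ref{prop:method}, it remains to determine the slabs on which a given design controls $\widehat g$. The length $\Lambda$ of these slabs is what distinguishes the designs.

\subsection{Exact Data}

If $\eps=0$, then $\widehat g$ vanishes on $v^\perp$ for all $v\in\Theta$. By \eqref{eq:g}, its derivatives of every order along a unit vector are bounded by $\|g\|_1\le C$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exact}]
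\emph{Arbitrary designs}: We use the classical observation behind \cite{Log}. Each homogeneous term in the Taylor series of $\widehat g$ at $0$ vanishes on $m$ distinct hyperplanes. Hence the terms of degree less than $m$ are zero, and
\[
|\widehat g(\xi)|\le C|\xi|^m/m!\le C2^{-m}\qquad\text{for }|\xi|\le m/6.
\]
With $\Lambda=m/12$ and $L=\Lambda/(8A)$, the number $\eta$ is exponentially small in $m$. Proposition~\ref{prop:method} gives $\|f^*-f\|_2^2\le Cm^{-2}$.

\emph{Clustered designs}: Set $n=\lfloor m/K\rfloor$, $L=n/24$, and $\Lambda=\frac12Lm^{(r-1)/2}$. For large $m$ these parameters are admissible. For each $k$, the design contains $n$ directions parallel to vectors $e_k+b_j$ with distinct $b_j\in e_k^\perp$ and $|b_j|\le L/\Lambda$.

Let $|\zeta|\le2\Lambda$. The function $\tau\mapsto\widehat g(\zeta+\tau e_k)$ vanishes at the points $-\zeta\cdot b_j\in[-2L,2L]$, which are distinct for almost every $\zeta$. We apply the remainder formula for Lagrange interpolation to its real and imaginary parts and obtain
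\[
|\widehat g(\zeta+\tau e_k)|\le C(4L)^n/n!\le C2^{-n}\qquad\text{for }|\tau|\le2L.
\]
The slabs have polynomial volume, so $\eta$ is again exponentially small. Since $\Lambda^{-2}\le Cm^{-r-1}$, Proposition~\ref{prop:method} gives $\|f^*-f\|_2^2\le Cm^{-r-1}$.
\end{proof}

\subsection{Noisy Data}

The preceding extrapolation is unstable, and we replace it by a sampling inequality. Let $e,e'$ be orthonormal and write
\begin{equation}\label{eq:cyl}
\xi=\lambda(-\sin\theta\,e+\cos\theta\,e')+\xi'',\qquad\lambda\in\R,\quad\xi''\perp e,e',
\end{equation}
where $\theta$ runs through an interval of length $\pi$. For fixed $\theta$, these points form the hyperplane orthogonal to $\cos\theta\,e+\sin\theta\,e'$. If $\lambda$ and $\xi''$ are fixed and $\theta$ runs through a gap $I$, we obtain a curve of length $|\lambda||I|$, which we call an \emph{arc}. The following lemma is a localized version of the maximal gap argument of irregular sampling \cite{Gro}.

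\begin{lemma}\label{lem:sampling}
There is $h_0\in(0,1]$, depending only on $d$ and $r$, with the following property. Let $\Sigma\subset\R^d$ be closed and nonempty, $L\ge1$, and $h\le h_0$. Suppose that every point within distance $L$ of $\Sigma$ lies on an arc of length at most $h$. Then every $g\in L^2(B_1)$ satisfies
\[
\int_\Sigma|\widehat g|^2\,d\xi\le Chm\|X_\Theta g\|_\Theta^2+CL^{-2r-2}\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
Set $N=2r+2$ and $W(\xi)=(1+\operatorname{dist}(\xi,\Sigma))^{-N}$. Then $W(\xi)\le(1+|\xi-\xi'|)^NW(\xi')$. Since $g$ is supported in $\overline{B_1}$, we have $\nabla\widehat g=\widehat g*\Phi$ with a fixed Schwartz function $\Phi$. The Cauchy--Schwarz inequality then gives
\[
\int|\nabla\widehat g|^2W\le C_0\int|\widehat g|^2W,\qquad C_0=C_0(d,r).
\]
Let $\Gamma$ be an arc of length at most $h$ with initial point $\xi_\Gamma$. On $\Gamma$ the weight varies by a factor of at most $2^N$, and $W\le1$. By the fundamental theorem of calculus,
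\[
\int_\Gamma|\widehat g|^2W\le2h\,|\widehat g(\xi_\Gamma)|^2+2^{N+1}h^2\int_\Gamma|\nabla\widehat g|^2W.
\]
We integrate over all such arcs with respect to $d\lambda\,d\xi''$ and sum over the gaps. Each direction is the initial point of at most one gap, and $W\le L^{-N}$ outside the union of these arcs. Therefore
\[
\int|\widehat g|^2W\le2h\sum_{v\in\Theta}\int_{v^\perp}|\widehat g|^2+2^{N+1}C_0h^2\int|\widehat g|^2W+L^{-N}\|\widehat g\|_2^2.
\]
If $2^{N+1}C_0h_0^2\le\frac12$, the middle term can be absorbed. The claim follows from the projection slice theorem and Plancherel's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(ii) and (iii)]
Set $b=\eps(m/M)^{1/2}$. If $b\ge1$, the zero function is a good enough reconstruction. Otherwise let
\[
L=\min\Bigl\{\frac{h_0M}{24A},\frac1b\Bigr\},\qquad M_0=\frac{24A}{h_0},
\]
so that $L\ge1$. The $L$-neighborhood of $\Sigma_k(2L,2\Lambda)$ is contained in $\Sigma_k(3L,3\Lambda)$.

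For an $M$-graded design, choose $\Lambda=LM^r$ and use \eqref{eq:cyl} for the pair $(e_k,e_k')$. On $\Sigma_k(3L,3\Lambda)$ we have $|\lambda\sin\theta|\le3L$ and $|\lambda|\le3\Lambda$. The arcs through this set thus have length at most $(3L+3\Lambda M^{-r})/M=6L/M$. For an $M$-dense design, choose $\Lambda=8AL$. The arcs then have length at most $3\Lambda/M=24AL/M$.

In both cases Lemma~\ref{lem:sampling} applies with $h=24AL/M$. With \eqref{eq:g} it gives $\eta^2\le C(Lb^2+L^{-2r-2})$. Since $Lb\le1$, Proposition~\ref{prop:method} yields
\[
\|f^*-f\|_2^2\le C\bigl(L^{-r-1}+\Lambda^{-2}+b\bigr).
\]
Finally, $L^{-1}\le C/M+b$ and $b<1$. The right-hand side is therefore at most $C(M^{-r-1}+b)$ in the graded case and at most $C(M^{-2}+b)$ in the dense case.
\end{proof}

\section{Lower Bounds for the Reconstruction Error}\label{sec:lower}

If $f,f'\in\cE^r$ satisfy $\|X_\Theta(f-f')\|_\Theta\le\eps$, then both are compatible with the data $X_\Theta f$. Hence
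\begin{equation}\label{eq:two}
E(\Theta,\eps)\ge\tfrac12\|f-f'\|_2.
\end{equation}
We construct three such pairs.

\subsection{An Invisible Displacement of the Edge}

Functions with vanishing projections are classically obtained from products of linear forms \cite{SSW,Log}. We need a bounded multiplier of this kind that is close to $1$ near some line.

\begin{lemma}\label{lem:ghost}
For every design with $m$ elements there are a unit vector $e$ and an even function $\mu:\R^d\to[0,1]$ with the following properties. The function $\mu$ is the Fourier transform of a distribution supported in $\overline{B_{1/4}}$, it vanishes on $v^\perp$ for all $v\in\Theta$, and
\begin{equation}\label{eq:mu}
1-\mu(\xi)\le C\Bigl(\frac{m(1+|\zeta|)}{|\xi|}\Bigr)^{2r+2},\qquad\xi=\zeta+\tau e,\quad\zeta\perp e.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The angular factor}: Let $e$ be a point at which $|\xi|^{-2m}\prod_{v\in\Theta}(v\cdot\xi)^2$ is maximal on the unit sphere. Let $p$ be this function divided by its maximum. On each great circle, $p$ is a trigonometric polynomial of degree at most $2m$ with values in $[0,1]$. By Bernstein's inequality its second derivative is at most $4m^2$ in modulus. Since $p$ attains its maximum $1$ at $\pm e$,
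\[
1-p(\xi)\le5m^2|\zeta|^2/|\xi|^2.
\]
Set $N=r+1$ and $n=Nm$. Then $1-(1-p)^N=P(\xi)/|\xi|^{2n}$, where $P$ is a polynomial that vanishes on all the hyperplanes $v^\perp$.

\emph{The radial factor}: Let $\ell=16n$, $a(\lambda)=\sin^2(\lambda/\ell)/(\lambda/\ell)^2$, and
\[
\varrho(\lambda)=\sum_{j=n}^{2n}\binom{2n}{j}(1-a(\lambda))^j\,a(\lambda)^{2n-j}.
\]
This is an even entire function that vanishes to order $2n$ at $0$. It is a polynomial of degree at most $2n$ in $a$, so it is bounded by a multiple of $e^{|\operatorname{Im}\lambda|/4}$. For real $\lambda$, the binomial formula gives $0\le\varrho\le1$ and
\[
1-\varrho(\lambda)\le4^na(\lambda)^n\le(2\ell/|\lambda|)^{2n}.
\]
As $n\ge N$ and $1-\varrho\le1$, it follows that $1-\varrho(\lambda)\le(2\ell/|\lambda|)^{2N}$.

\emph{The product}: Set $\mu(\xi)=P(\xi)\varrho(|\xi|)/|\xi|^{2n}$. Then $0\le\mu\le1$ and $1-\mu\le(1-p)^N+(1-\varrho)$, which proves \eqref{eq:mu}. The quotient $\varrho(\lambda)/\lambda^{2n}$ is an entire function of $\lambda^2$. For complex $\xi$ with $\lambda^2=\xi\cdot\xi$ we have $|\operatorname{Im}\lambda|\le|\operatorname{Im}\xi|$. Thus $\mu$ is entire and bounded by a polynomial in $|\xi|$ times $e^{|\operatorname{Im}\xi|/4}$. The Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor} gives the assertion on the support.
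\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}(i)]
The argument works for every $m\ge1$. Take $e$ and $\mu$ from Lemma~\ref{lem:ghost} and write $x=y+te$. Up to a rotation, fix the following objects independently of $\Theta$. Let $D\subset B_{3/4}$ be a smooth convex domain that coincides with $\{t>0\}$ in the cylinder $\{|y|<\frac14,\ |t|<\frac14\}$. Let $f_1=\varphi(y)\psi(t)$ be a nonzero smooth function supported in $\{|y|<\frac18,\ |t|<\frac18\}$, with $\psi=1$ on $[0,\frac1{16}]$ and $\|f_1\|_{C^r}\le1$.

For $0<\delta\le\frac1{16}$, displacing the edge by $\delta$ changes the image by
\[
s=f_1\chi_D-f_1\chi_{D+\delta e}=\varphi(y)\chi_{(0,\delta)}(t).
\]
We have $\|s\|_2=c\,\delta^{1/2}$ and $|\widehat s(\xi)|\le\delta|\widehat\varphi(\zeta)|$. Define $h$ by $\widehat h=(1-\mu)\widehat s$. By Lemma~\ref{lem:ghost}, $h$ is real and supported in $\overline{B_{3/4}}$.

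Let $0\le l\le r+1$ and $R=m(1+|\zeta|)$. From \eqref{eq:mu} and $0\le1-\mu\le1$ we obtain
\begin{equation}\label{eq:integral}
\int_\R(1+|\xi|)^l(1-\mu(\xi))\,d\tau\le CR^{l+1}.
\end{equation}
Since $\widehat\varphi$ decays rapidly, it follows that $\|h\|_{C^r}\le C\delta m^{r+1}$ and $\|h\|_\infty\le C\delta m$.

Now choose $\delta=c_0m^{-r-1}$ with a small constant $c_0$. Then
\[
f=f_1\chi_D\qquad\text{and}\qquad f'=h+f_1\chi_{D+\delta e}
\]
belong to $\cE^r$. The Fourier transform of $f-f'=s-h$ is $\mu\widehat s$, so $X_\Theta f=X_\Theta f'$. Moreover,
\[
\|f-f'\|_2\ge c\,\delta^{1/2}-C\delta m\ge\tfrac c2\,\delta^{1/2}
\]
if $c_0$ is small. The claim follows from \eqref{eq:two}.
\end{proof}

\subsection{Equiangular Directions and Noise}

In both remaining examples, $f_1$ is a fixed radial function, admissible in Definition~\ref{def:cartoon}, that equals a positive constant on $B_{3/4}$. The first example is a smooth version of the classical one with two regular polygons \cite{GM,Gar}.

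\begin{proof}[Proof of Theorem~\ref{thm:exact}(iii)]
Let $\alpha$ be the polar angle of $(x_1,x_2)$ minus $\pi/2$. Let $\kappa$ be a smooth function that vanishes on $[0,\frac14]$ and satisfies $\kappa(1)=1$. Set
\[
D_\pm=\Bigl\{x:\ |x|<\tfrac12\pm\delta\,\kappa\Bigl(\frac{x_1^2+x_2^2}{|x|^2}\Bigr)\sin(m\alpha)\Bigr\},\qquad\delta=c_0m^{-2}.
\]
For small $c_0$ the radius functions are close to $\frac12$ in $C^2$, uniformly in $m$. Hence $f_1\chi_{D_\pm}\in\cE^r$. For the $j$-th direction $v$, the reflection in $v^\perp$ maps $\alpha$ to $2\pi j/m-\alpha$. It therefore exchanges $D_+$ and $D_-$, and it leaves the projection $X_v$ of any function unchanged. So the two functions have the same data. The symmetric difference of $D_+$ and $D_-$ has measure at least $c\delta$, and \eqref{eq:two} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(i)]
The first term is a lower bound because $E(\Theta,\eps)\ge E(\Theta,0)$. For the second term, let $0<\delta<\frac14$ and $s=f_1\chi_{B_{1/2+\delta}}-f_1\chi_{B_{1/2}}$. Then $\|s\|_2\ge c\,\delta^{1/2}$. Computing the chord lengths of the two balls gives
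\[
|X_vs(y)|\le C\delta\,\bigl(\delta+\bigl|\tfrac12-|y|\bigr|\bigr)^{-1/2}.
\]
Hence $\|X_vs\|_2^2\le C\delta^2|\log\delta|$ for every $v$. With $\delta=c_0\eps|\log\eps|^{-1/2}$ and small $c_0$, we have $\|X_\Theta s\|_\Theta\le\eps$. Now apply \eqref{eq:two}.
\end{proof}

\subsection{Discussion of the Hypotheses}

We close with two remarks on the scope of the results.

\begin{remark}\label{rem:thin}{\rm
The ball condition cannot be replaced by a bound on the curvature alone. Such a bound admits domains that coincide on the support of $f_1$ with a thin layer $\{0<t<\delta\}$ or $\{-\delta<t<0\}$. The difference $s$ of the two images then satisfies $|\widehat s(\xi)|\le\delta^2|\tau||\widehat\varphi(\zeta)|$. By \eqref{eq:integral} with $l=r+1$, the correction $h$ is admissible for $\delta=c_0m^{-(r+2)/2}$. For that larger class, the error of every design is therefore at least $c\,m^{-(r+2)/4}$.}
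\end{remark}

\begin{remark}{\rm
Our results concern directions that are fixed before the measurement, and edges without corners. For noisy data, the upper and lower bounds differ by logarithmic factors. For uniformly random directions and exact data, Theorem~\ref{thm:exact} places the error between $c\,m^{-(r+1)/2}$ and $Cm^{-1}$, and we have not determined its exact order.}
\end{remark}

\end{document}
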